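\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uL}{\underline{\mathcal{L}}}
\newcommand{\Ct}{\mathsf{C}^{\theta}}
\newcommand{\bLa}{\bar{\Lambda}}
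\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\title[Embedding noncommutative elliptic curves]{Noncommutative elliptic curves in noncommutative projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Nyman used helices to embed certain of Polishchuk's noncommutative elliptic curves $\Ct$ in noncommutative projective planes. We determine all irrational $\theta$ for which a helix embeds $\Ct$ in a noncommutative projective space, and the least dimension needed. An embedding exists if and only if $\theta$ is quadratic, and dimension three then suffices. More precisely, a homogeneous coordinate ring of the curve is a quotient of a graded Koszul Artin-Schelter regular algebra of dimension four, over which it has a finite free resolution. A plane suffices exactly when $\theta$ is the attracting slope of a product of three transvections with trace greater than two. This fails for infinitely many inequivalent $\theta$ in every real quadratic field.
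\end{abstract}

\maketitle

\section{Introduction}

Every elliptic curve is a plane cubic, and every smooth projective curve can be embedded in $\bP^3$. Such an embedding is given by sections of a line bundle, and the Koszul complex on these sections is exact because they have no common zero. Artin-Tate-Van den Bergh \cite{ATV} and Bondal-Polishchuk \cite{BP} showed that an elliptic curve $X$ is also a cubic in many noncommutative planes. Here we consider the embedding problem when the curve too is noncommutative.

The curves in question are the abelian categories $\Ct$ obtained by tilting the coherent sheaves on $X$ at an irrational slope $\theta$. Polishchuk \cite{P1} showed that each has a $\bZ$-indexed homogeneous coordinate ring, and a graded one when $\theta$ is quadratic. Chan and Nyman \cite{CN1} introduced helices over quadratic algebras as noncommutative linear systems. By \cite[Theorems~1.2 and 1.3]{CN1}, these realize $\Ct$ as a cubic in a noncommutative plane when
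\begin{equation}\label{eq:CN}
\theta=d\,\frac{\sqrt{(d-3)(d+1)}-(d-1)}{\sqrt{(d-3)(d+1)}-(d-3)},\qquad d\geq 5 \text{ odd}.
\end{equation}
In \cite{CN3} they extended their structure theorem to all elliptic helices of period 3 and found further families of examples. In \cite{CN2} they classified the elliptic helices of period 2, which give double covers of noncommutative lines, and they raised the question of reaching other values of $\theta$.

By a \emph{noncommutative $\bP^n$} we mean $\mathsf{Proj}\,A$, where $A$ is a Koszul $\bZ$-indexed algebra which is regular of dimension $n+1$. As in \cite{CN1}, exponential growth is allowed. An \emph{embedding} of $\Ct$ in it is an ample sequence $\uL=(\cL_i)$ of stable objects, with a map $A\to\End(\uL)$ which is surjective in large degrees and whose Koszul complexes are exact (see Definition~\ref{def:embedding}). The helices of \cite[Theorem~1.3]{CN1} are embeddings in this sense. Our first result, which combines Theorems~\ref{thm:necessary} and \ref{thm:space}, passes from the family (\ref{eq:CN}) to the largest possible range of $\theta$.

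\begin{theorem}\label{thm:main}
For an irrational number $\theta$, the following are equivalent.
\begin{enumerate}
\item $\theta$ is quadratic over $\bQ$.
\item $\Ct$ embeds in a noncommutative $\bP^n$ for some $n$.
\item $\Ct$ embeds in a noncommutative $\bP^3$.
\end{enumerate}
\end{theorem}

The main point is that (1) implies (3). The algebras we construct are graded, and we obtain the following counterpart of \cite[Theorem~1.2]{CN1}. It sums up Theorems~\ref{thm:pencil} and \ref{thm:space}.

\begin{theorem}\label{thm:mainStructure}
Let $\theta$ be a quadratic irrational. There is an ample sequence $\uL$ of stable objects in $\Ct$ such that $\End(\uL)$ comes from a graded algebra $B$, and there are surjections of connected graded algebras $A\to T\to B$, with the following properties.
\begin{enumerate}
\item $T$ is Koszul of global dimension three, and its Koszul complexes make $\uL$ a complete helix of length three.
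\item $A$ is Koszul and AS-regular of dimension four, and its Koszul complexes make $\uL$ a helix of length four.
\item For some integers $N\geq3$ and $m\geq1$, the Hilbert series are
\begin{gather*}
H_B=\frac{1+mt+t^2}{1-Nt+t^2},\qquad H_T=\frac{1}{(1-Nt+t^2)(1-mt)},\\
H_A=\frac{1}{(1-Nt+t^2)(1-2mt+t^2)}.
\end{gather*}
\item On either side, $B$ has minimal free resolutions
\begin{gather*}
0\to T(-2)^{m^2-1}\oplus T(-3)^m\to T\to B\to0,\\
0\to A(-4)\to A(-1)^m\oplus A(-2)^{2m^2-2}\oplus A(-3)^m\to A\to B\to0.
\end{gather*}
\end{enumerate}
\end{theorem}

Finally, we show that $\bP^3$ cannot be replaced by $\bP^2$. By a \emph{transvection} we mean a map $t_v(w)=w-\det(v,w)v$ with $v\in\bZ^2$ primitive. If $\theta=[c_0;c_1,c_2,\ldots]$ is quadratic and $p$ is the least even period of its continued fraction, put $\psi(\theta)=\sum_{i=n}^{n+p-1}(-1)^ic_i$ for $n\gg0$. The next result is Theorem~\ref{thm:plane} together with Corollary~\ref{cor:psi}.

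\begin{theorem}\label{thm:mainPlane}
The curve $\Ct$ embeds in a noncommutative $\bP^2$ if and only if $(1,\theta)$ is an eigenvector, with eigenvalue greater than one, of a product of three transvections. In that case $\psi(\theta)\in\{-1,-3,-9\}$.
\end{theorem}

For example, $\sqrt2$ and the golden ratio give space curves which are not plane curves. Two natural refinements are not settled here. We do not know whether $A$ in Theorem~\ref{thm:mainStructure} can always be chosen coherent. Nor do we know whether the helix can always be chosen complete over $A$ as well as over $T$: in our construction $A_1\to B_1$ has an $m$-dimensional kernel.

To prove Theorem~\ref{thm:mainStructure}, we use a cyclic isogeny to find a two-dimensional regular graded subalgebra of $B$. Serre duality shows that this subalgebra is normal, which leads to $T$, and the Koszul dual of $A$ is the trivial extension of that of $T$. The algebras $B$, their Hilbert series and the method for proving ampleness are due to Polishchuk \cite{P1}. Trivial extension is the Koszul dual form of Keller's Calabi-Yau completion (see \cite{GI,HLW}), and G\'elinas \cite{Ge} also obtains nonnoetherian regular algebras as duals of finite-dimensional ones. Theorem~\ref{thm:necessary} is in the spirit of \cite{LS}, and $\psi$ is the classical invariant of Rademacher.

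\begin{notation}
The base field $k$ is algebraically closed of characteristic zero, $X$ is an elliptic curve over $k$ with origin $o$, and $\theta$ is an irrational real number. For $\cE,\cF\in D^b(X)$ we put $(\cE,\cF)=\Hom(\cE,\cF)$ and ${}^1(\cE,\cF)=\Hom(\cE,\cF[1])$. For a $\bZ$-indexed algebra we write $A(i,j)$ for the component called $A_{-j,-i}$ in \cite{CN1}, so that $\End(\uL)(i,j)=(\cL_i,\cL_j)$. A graded algebra is regarded as an indexed algebra with $A(i,j)=A_{j-i}$.
\end{notation}

\section{Helices and embeddings}\label{sec:embeddings}

In this section, we collect the facts we need about $\Ct$, define embeddings, and prove that they can only exist when $\theta$ is quadratic.

The \emph{class} of $\cE\in D^b(X)$ is the column vector $v(\cE)=(\rk\cE,\deg\cE)$. With $\langle v,w\rangle:=\det(v,w)$, Riemann-Roch reads $\chi(\cE,\cF)=\langle v(\cE),v(\cF)\rangle$. An object $\cE$ is \emph{stable} if $(\cE,\cE)=k$. The heart $\Ct\subset D^b(X)$ consists of the direct sums of semistable sheaves of slope greater than $\theta$ (torsion sheaves included) and shifts $\cE[1]$ of semistable bundles of slope less than $\theta$.

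Put $e=(1,\theta)$ and $\rk_\theta w=\langle e,w\rangle$. This function is positive on classes of nonzero objects of $\Ct$. When $\rk_\theta w>0$, let $\phi(w)\in(0,\pi)$ be the angle from $e$ to $w$. We use the following standard facts.

\begin{itemize}
\item[(F1)] The stable objects are the shifts of stable bundles and of skyscraper sheaves. Their classes are exactly the primitive vectors, and each is determined up to an even shift by its image in $K_0(X)$ \cite{At}. Serre duality gives traces $\tr\colon{}^1(\cE,\cE)\to k$, bijective for stable $\cE$, such that $\tr(\xi b)=\pm\tr(b\xi)$ is a perfect pairing between ${}^1(\cF,\cE)$ and $(\cE,\cF)$.

\item[(F2)] For stable $\cE$, the twist $\bT_\cE\cF=\operatorname{cone}(\mathrm{R}\Hom(\cE,\cF)\otimes\cE\to\cF)$ is an autoequivalence, acting on classes by $t_{v(\cE)}$. We have $\bT_\cE\cE\cong\cE$ and $\bT_\cE\bT_\cF\bT_\cE^{-1}\cong\bT_{\bT_\cE\cF}$ \cite{ST}.

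\item[(F3)] Identify $K_0(X)$ with $\bZ^2\oplus\Pic^0X$ by sending $\cE$ to its class and the line bundle $\det\cE\otimes\cO(-\deg(\cE)o)$. For each $g\in\SL_2(\bZ)$ and each homomorphism $f\colon\bZ^2\to\Pic^0X$, some autoequivalence acts by $(w,x)\mapsto(gw,x+f(w))$. An autoequivalence acting trivially on $K_0(X)$ is an even shift. See \cite[Section~1.1]{P1}.

\item[(F4)] The category $\Ct$ is hereditary, its derived category is $D^b(X)$, and its objects are iterated extensions of its stable objects. If $\cE,\cF\in\Ct$ are stable and $\phi(\cE)<\phi(\cF)$, then $(\cF,\cE)=0={}^1(\cE,\cF)$. An autoequivalence whose matrix preserves $\bR e$ carries $\Ct$ to a shift of itself. See \cite[Section~1.2]{P1}.
\end{itemize}

\begin{lemma}\label{lem:mutate}
Let $\cE,\cF\in\Ct$ be stable, with $\phi(\cE)<\phi(\cF)$ and $\rk_\theta(t_{v(\cE)}v(\cF))<0$. Then $(\cE,\cF)\otimes\cE\to\cF$ is an epimorphism with stable kernel $\bT_\cE\cF[-1]$.
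\end{lemma}
\begin{proof}
The cone of this map is $\bT_\cE\cF$. Being stable, it lies in $\Ct$ or in $\Ct[1]$, and the sign of $\rk_\theta$ excludes the first case.
\end{proof}

A sequence $\uL$ in $\Ct$ is \emph{ample} \cite{P2} if, for all $\cF\in\Ct$ and $n\in\bZ$,
\begin{itemize}
\item[(a)] for each epimorphism $\cF\to\cF'$, the map $(\cL_i,\cF)\to(\cL_i,\cF')$ is onto for $i\ll0$,
\item[(b)] the $\End(\uL)_{\geq0}$-module $\bigoplus_{i\leq n}(\cL_i,\cF)$ is finitely generated, and
\item[(c)] $\cF$ is a quotient of a finite sum of objects $\cL_i$ with $i\leq n$.
\end{itemize}
Then $\End(\uL)_{\geq0}$ is coherent, and $\Ct$ is its category of coherent modules modulo finite-dimensional ones \cite[Proposition~2.3 and Theorem~2.4]{P2}.

Let $A$ be a Koszul $\bZ$-indexed $k$-algebra, and let $A^!(i,j)$ be the component of its Koszul dual corresponding to $A(i,j)$. We call $A$ \emph{regular of dimension $\ell$} if $A^!$ is Frobenius of index $\ell$. This means that $A^!$ vanishes in degrees above $\ell$, each $A^!(i,i+\ell)$ is one-dimensional, and multiplication pairs $A^!(i,j)$ perfectly with $A^!(j,i+\ell)$. It is the Koszul dual form of AS-regularity (see \cite{BP} and \cite[Proposition~5.10]{Sm}). A map $A\to\End(\uL)$ gives Koszul complexes $\bK^j$ with terms $\bK^j_p=A^!(j-p,j)^*\otimes\cL_{j-p}$. For regular $A$ they have the form
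\[
0\to\cL_{j-\ell}\to A(j-\ell,j-\ell+1)^*\otimes\cL_{j-\ell+1}\to\cdots\to A(j-1,j)\otimes\cL_{j-1}\to\cL_j\to0.
\]

\begin{definition}\label{def:embedding}
Let $A$ be regular of dimension $\ell$. An \emph{embedding} of $\Ct$ in the noncommutative $\bP^{\ell-1}$ defined by $A$ is an ample sequence $\uL$ of stable objects of $\Ct$, together with a map $A\to\End(\uL)$, such that
\begin{enumerate}
\item all the complexes $\bK^j$ are exact, and
\item for some $c$, the map $A(i,j)\to(\cL_i,\cL_j)$ is onto whenever $j-i\geq c$.
\end{enumerate}
\end{definition}

Condition (1) says that the Koszul complexes make $\uL$ a helix of length $\ell$ over $A$ in the sense of \cite[Definition~4.1]{CN1}. The helix is \emph{complete} if $A\to\End(\uL)$ is bijective in degree one. From now on we write $v_i=v(\cL_i)$ and $\phi_i=\phi(v_i)$.

The next lemma is a variant of Polishchuk's ampleness argument (compare \cite[Section~3]{P1} and \cite[Section~4]{CN2}).

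\begin{lemma}\label{lem:ample}
Let $\uL$ be a sequence of stable objects of $\Ct$ with exact Koszul complexes over some regular algebra. Suppose that $v_{i-p}=Gv_i$ for all $i$, where $p>0$, $Ge=\rho e$, $Ge'=\rho^{-1}e'$, $\rho>1$ and $\langle e,e'\rangle=1$. Write $v_i=\alpha_ie+\beta_ie'$. If every $\alpha_i$ is positive and $\alpha_s\beta_s>1$ for some $s$, then $\uL$ is ample.
\end{lemma}
\begin{proof}
As $i\to-\infty$ we have $\alpha_i\to\infty$ and $\beta_i=\rk_\theta v_i\to0$, so $\phi_i\to0$. By (F4), for fixed $\cF$ we get ${}^1(\cL_i,\cF)=0$ for $i\ll0$. This gives (a). It also shows that, for $i\ll0$, the functor $(-,\cF)$ preserves exactness of $\bK^{i+\ell}$. Thus $(\cL_i,\cF)$ is spanned by maps factoring through $\cL_{i+1}$, which gives (b).

Let $\cF$ be stable of class $w$, and let $i\to-\infty$ with $i\equiv s\pmod p$. Then
\[
\rk_\theta(t_{v_i}w)=(1-\alpha_s\beta_s)\rk_\theta w-\beta_i^2\langle e',w\rangle
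\]
is eventually negative, so $\cL_i$ generates $\cF$ by Lemma~\ref{lem:mutate}. The vanishing of ${}^1(\cL_i,-)$ carries this over to extensions, which gives (c).
\end{proof}

\begin{lemma}\label{lem:tor}
Let $A$ be Koszul, with $A^!$ zero in degrees above $\ell$, and let $\uL$ be an $A$-module in $\Ct$ with exact Koszul complexes. For $\cE\in\Ct$, the left $A$-module $Y=\bigoplus_j(\cE,\cL_j)$ satisfies
\[
\Tor^A_p(k,Y)_j\cong H_{p+2}\bigl({}^1(\cE,\bK^j)\bigr).
\]
In particular, $\Tor_p^A(k,Y)=0$ for $p>\ell-2$.
\end{lemma}
\begin{proof}
The left side is the $p$th homology of $(\cE,\bK^j)$. The hyperext spectral sequence of $\cE$ and $\bK^j$ has two rows and converges to zero, so its second differential is the required isomorphism.
\end{proof}

\begin{theorem}\label{thm:necessary}
Suppose $A\to\End(\uL)$ is an embedding of $\Ct$, where $A$ has dimension $\ell$. Then there are a positive multiple $p$ of $\ell$ and a matrix $G\in\SL_2(\bQ)$ such that $v_{i-p}=Gv_i$ for all $i$, and $Ge=\rho e$ with $\rho>1$. The angles $\phi_i$ tend to zero as $i\to-\infty$, and $\theta$ is quadratic.
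\end{theorem}
\begin{proof}
Exactness of $\bK^i$ gives $(\cL_{i-1},\cL_i)\neq0$, so $\phi_{i-1}\leq\phi_i$. By ampleness, every stable object of $\Ct$ receives a nonzero map from some $\cL_i$. Hence $\phi_i\to0$ as $i\to-\infty$. In particular the $v_i$ span $\bQ^2$.

Using the Frobenius pairing twice, we see that $\dim A^!(i,j)$ is unchanged when $\ell$ is added to both indices. The Koszul complexes therefore give a linear recurrence of order $\ell$ for the $v_i$, with $\ell$-periodic coefficients, whose first and last coefficients are $\pm1$. So any $\ell$ consecutive $v_i$ span $\bQ^2$. Let $C$ be the largest of the numbers $\dim A(i,i+1)$. For $j-i\geq c$,
\[
0\leq\langle v_i,v_j\rangle\leq\dim(\cL_i,\cL_j)\leq\dim A(i,j)\leq C^{j-i}.
\]
The recurrence expresses each term through later ones. It follows that for every fixed $n\geq 0$ the integers $\langle v_i,v_{i+n}\rangle$ are bounded independently of $i$.

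Hence there are $i<j$, congruent modulo $\ell$, such that $(v_i,\ldots,v_{i+\ell-1})$ and $(v_j,\ldots,v_{j+\ell-1})$ have the same matrix of pairings. As both families span, some $G\in\SL_2(\bQ)$ takes the second to the first. With $p=j-i$, the recurrence gives $Gv_n=v_{n-p}$ for all $n$. The rays through $G^nv_0$ converge to the ray through $e$. Thus $G$ is not scalar and $Ge=\rho e$ with $\rho>0$. A nonscalar rational matrix with an eigenline of irrational slope has quadratic irrational eigenvalues, and the slope is quadratic. Finally $\rho>1$, since otherwise $G^nv_0$ would approach the other eigenline in direction.
\end{proof}

\begin{remark}
Every embedding has $\ell\geq3$. Indeed $\ell\geq2$, because $\ell$ consecutive classes span. If $\ell=2$, the recurrence makes $\langle v_i,v_{i+1}\rangle$ a positive constant. Lemma~\ref{lem:tor} then shows that $\bigoplus_j(\cL_i,\cL_j)$ is free, with a generator in degree $i+2$ as well as one in degree $i$. This contradicts Definition~\ref{def:embedding}(2).
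\end{remark}

\section{Construction of helices of length two}

In this section, we construct for each quadratic $\theta$ an ample sequence $\cL_i=\Phi^i\cL$ with exact sequences $0\to\cL_{i-2}\to\cL_{i-1}^{N}\to\cL_i\to0$. The delicate requirement is that the components of the two maps should span the same subspace of $(\cL,\Phi\cL)$. We reduce it to a question about subsets of a cyclic group.

Let $g\in\SL_2(\bZ)$, let $v$ be primitive, and suppose $M=\langle v,gv\rangle>0$. Completing $v$ to a basis, we see that $gv\equiv av\pmod M$ for a unique unit $a$ of $\bZ/M$.

\begin{proposition}\label{prop:pencil}
With this notation, suppose that $N=\tr g$ satisfies $2\leq N<M$, and that multiplication by $-a$ preserves a subset $S\subset\bZ/M$ with $N$ elements. Then there are an autoequivalence $\Phi$ with matrix $g$, a stable object $\cL$ of class $v$, and two bases $(x_s)_{s\in S}$, $(y_s)_{s\in S}$ of one subspace $U\subset(\cL,\Phi\cL)$, which form an exact triangle
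\[
\cL\xrightarrow{(y_s)}(\Phi\cL)^{N}\xrightarrow{(\Phi x_s)}\Phi^2\cL\longrightarrow\cL[1].
\]
\end{proposition}
\begin{proof}
Conjugating by an autoequivalence, we may assume that $v=(1,0)$ and
$g=\left(\begin{smallmatrix}a&b\\M&d\end{smallmatrix}\right)$ with $a>0$. Note that $a+d=N$ and $ad\equiv1\pmod M$.

\emph{Step 1: the triangle.} Let $\tau$ be pullback under translation by a point of order $M$, and let $\pi\colon X\to X'$ be the quotient by this translation. The kernel of $\pi^*$ on $\Pic^0X'$ is cyclic of order $M$. If $\cP$ is a generator, then $\pi_*\cO_X=\bigoplus_{s\in\bZ/M}\cP^s$, so
\begin{equation}\label{eq:weights}
(\pi^*\cE,\pi^*\cE')=\bigoplus_{s\in\bZ/M}(\cE\otimes\cP^s,\cE').
\end{equation}
Here $\tau$ acts on the $s$th summand by $\zeta^s$, for a fixed primitive $M$th root of unity $\zeta$.

Choose a stable bundle $\cF'$ on $X'$ of rank $a$ and degree one. For each $s\in\bZ/M$, the space $(\cP^s,\cF')$ is one-dimensional and ${}^1(\cP^s,\cF')=0$. Choosing nonzero maps, we form the triangle
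\[
\cK'\to\bigoplus_{s\in S}\cP^s\to\cF'\to\cK'[1].
\]
Since $\mathrm{R}\Hom(\cP^s,\cP^{s'})=0$ for $s\neq s'$, the object $\cK'[1]$ is obtained from $\cF'$ by applying the twists $\bT_{\cP^s}$, $s\in S$, in turn. So $\cK'$ is stable, of class $(d,-1)$. Each component $\cK'\to\cP^s$ is nonzero, for otherwise $\cP^s$ would be a summand of $\cF'$.

As $a$ and $d$ are prime to $M$, tensoring with $\cP^s$ for $s\neq0$ changes the determinants of $\cF'$ and $\cK'$. By (\ref{eq:weights}), $\cF=\pi^*\cF'$ and $\cK=\pi^*\cK'$ are therefore stable. Their classes are $(a,M)=gv$ and $(d,-M)=g^{-1}v$. Pulling back gives a triangle
\begin{equation}\label{eq:triangle}
\cK\xrightarrow{(w_s)_{s\in S}}\cO_X^N\xrightarrow{(x_s)_{s\in S}}\cF\longrightarrow\cK[1].
\end{equation}
The pulled back maps $x_s$, $s\in\bZ/M$, form a basis of $(\cO_X,\cF)$ with $\tau x_s=\zeta^sx_s$. The $w_s$ are nonzero and satisfy $\tau w_s=\zeta^{-s}w_s$.

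\emph{Step 2: a first choice of autoequivalence.} The vectors $g^{-1}v$ and $v$ are independent and $\Pic^0X$ is divisible. So we may choose $f$ in (F3) such that the resulting autoequivalence $\Phi_0$ sends $[\cK]$ to $[\cO_X]$ and $[\cO_X]$ to $[\cF]$. After an even shift, $\Phi_0\cO_X\cong\cF$ and $\Phi_0\cK\cong\cO_X[2n]$ for some $n$. Since $(\cK,\cO_X)\neq0$, we have $n=0$.

The functor $\tau$ acts on $K_0(X)$ by $(w,x)\mapsto(w,x+\deg(w)\eta)$, with $\eta$ of order $M$. Moreover $\deg(g^{-1}w)\equiv a\deg(w)\pmod M$. Hence $\Phi_0\tau\Phi_0^{-1}$ and $\tau^a$ agree on $K_0(X)$, and so differ by an even shift. Taking $M$th powers shows that the shift is zero.

Isomorphisms between stable objects are unique up to scalars. Thus $\Phi_0\colon(\cK,\cO_X)\to(\cO_X,\cF)$ intertwines $\tau$ with a scalar multiple of $\tau^a$. The eigenvalues $\zeta^{as}$ of $\tau^a$ on $(\cO_X,\cF)$ are distinct. Consequently there is $j\in\bZ/M$ such that $\Phi_0w_s$ is a nonzero multiple of $x_{j-ds}$ for all $s\in S$. Now $-dS=S$, so the $\Phi_0w_s$ span the same space as the $x_s$ with $s\in S+j$.

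\emph{Step 3: removing $j$.} Since $\cF'$ has degree one, some translation of $X'$ pulls it back to $\cF'\otimes\cP^j$. This translation fixes each $\cP^s$. Lift it to a translation of $X$, and let $\tau'$ denote pullback under the lift. Then $\tau'$ fixes $\cO_X$ and $\cF$, and it sends $x_s$ to a nonzero multiple of $x_{s-j}$. Put $\Phi=\tau'\Phi_0$, $\cL=\cO_X$ and $y_s=\Phi w_s$. The $y_s$ are a basis of the span $U$ of $(x_s)_{s\in S}$, and applying $\Phi$ to (\ref{eq:triangle}) gives the required triangle.
\end{proof}

\begin{lemma}\label{lem:subsets}
Let $M=qc$ with $q,c$ positive integers and $c\geq2q$. Let $a$ be a unit of $\bZ/M$ with $a^2\equiv1\pmod c$. Then multiplication by $-a$ preserves subsets of $\bZ/M$ of every size from $0$ to $M$.
\end{lemma}
\begin{proof}
The kernel of $(\bZ/M)^\times\to(\bZ/c)^\times$ contains $a^2$ and has at most $q$ elements. So every orbit of $-a$ has at most $2q\leq c$ elements. The subgroup $q\bZ/M\bZ$ has order $c$. It is a union of orbits of size at most two, one of which is $\{0\}$, so it has invariant subsets of every size from $0$ to $c$. To reach a given size, take orbits outside this subgroup one at a time until at most $c$ elements are lacking, and supply those from the subgroup.
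\end{proof}

\begin{theorem}\label{thm:pencil}
Let $\theta$ be quadratic. There are integers $M>N\geq3$, an autoequivalence $\Phi$ preserving $\Ct$ and a stable $\cL\in\Ct$ such that, with $\cL_i=\Phi^i\cL$,
\begin{enumerate}
\item $\uL$ is ample and the angles $\phi_i$ increase strictly,
\item $\sum_{i\geq1}\dim(\cL_0,\cL_i)t^i=Mt/(1-Nt+t^2)$, and
\item there are two bases $(x_s)$, $(y_s)$ of one $N$-dimensional subspace $U\subset(\cL_0,\cL_1)$ whose images under powers of $\Phi$ give exact sequences
\begin{equation}\label{eq:euler}
0\to\cL_{i-2}\xrightarrow{(y_s)}\cL_{i-1}^N\xrightarrow{(x_s)}\cL_i\to0.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
As $\theta$ is quadratic, there is $g_0\in\SL_2(\bZ)$ with $g_0e=\lambda^{-1}e$ and $\lambda>1$. Let $e'$ be the $\lambda$-eigenvector with $\langle e,e'\rangle=1$. Choose a primitive vector $v=\alpha e+\beta e'$ with $\alpha,\beta>0$ and $\alpha\beta>1$. For $g=g_0^n$ we have
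\[
N=\tr g=\lambda^n+\lambda^{-n},\qquad M=\langle v,gv\rangle=\alpha\beta(\lambda^n-\lambda^{-n}),
\]
so $M>N$ for large $n$. By Cayley-Hamilton, $g=c_ng_0-c_{n-1}$, where $c_n$ is the integer $(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$. Hence $M=qc_n$ with $q=\langle v,g_0v\rangle$. Also $g$ is scalar modulo $c_n$, so $a^2\equiv\det g=1\pmod{c_n}$. For large $n$, Lemma~\ref{lem:subsets} therefore lets us apply Proposition~\ref{prop:pencil}.

Since $\rk_\theta v>0$, we may shift $\cL$ evenly into $\Ct$. By (F4), $\Phi(\Ct)=\Ct[j]$ for some $j$. Here $j$ is even because $\rk_\theta(gv)>0$, and $j\in\{0,1\}$ because $(\cL,\Phi\cL)\neq0$. So $j=0$, and (3) follows. The numbers $\langle v,g^iv\rangle$ are positive for $i>0$, so the angles increase strictly. Now (2) follows from (F4) and $g^2=Ng-1$.

Finally, (\ref{eq:euler}) is the Koszul complex of $\uL$ over
\[
R:=k\langle U\rangle/(r),\qquad r:=\sum_sx_s\otimes y_s.
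\]
As $r$ is nondegenerate, $R$ is Koszul and regular of dimension two, with Hilbert series $(1-Nt+t^2)^{-1}$ \cite{Zh}. Lemma~\ref{lem:ample}, with $G=g^{-1}$, shows that $\uL$ is ample.
\end{proof}

\begin{remark}
If $\theta$ is smaller than its conjugate, which can always be arranged by an autoequivalence of $D^b(X)$, then $e'$ has positive rank and all the $\cL_i$ are vector bundles.
\end{remark}

\section{Regular algebras mapping onto $\End(\uL)$}

In this section, we prove Theorem~\ref{thm:mainStructure}. We keep the notation of Theorem~\ref{thm:pencil} and its proof. The algebra $\End(\uL)$ comes from the graded algebra $B=\bigoplus_{n\geq0}(\cL_0,\cL_n)$, in which $b\cdot b'=\Phi^n(b)\circ b'$ for $b'\in B_n$. Put $V=B_1$ and $m=M-N$, so that
\[
H_B=(1+mt+t^2)H_R.
\]

\begin{proposition}\label{prop:normal}
\begin{enumerate}
\item $B$ is free as a left and as a right $R$-module. On each side a basis consists of $1$, a basis $z_1,\ldots,z_m$ of any complement to $U$ in $V$, and one element of degree two.
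\item $UV=VU$ in $B_2$.
\item $B$ is generated in degree one.
\end{enumerate}
\end{proposition}
\begin{proof}
Applying $(\cL_0,-)$ to (\ref{eq:euler}) gives the complex computing $\Tor^R(k,B)$. By left exactness $\Tor_1^R(k,B)=0$, so $B$ is free on the left. Applying $(-,\cL_0)$ gives freeness on the right. The degrees of a basis are read off from $H_B/H_R$.

For (2), let $\xi\in{}^1(\cL_2,\cL_0)$ be the class of (\ref{eq:euler}) with $i=2$. The long exact sequences for $(\cL_0,-)$ and $(-,\cL_2)$ show that
\[
UV=\{b\in B_2:\xi b=0\},\qquad VU=\{b\in B_2:b\xi=0\}.
\]
By (F1), both conditions say that $\tr(\xi b)=0$.

For (3), view $z_1$ as an element of $(\cL_1,\cL_2)$. The long exact sequence for $(\cL_1,-)$ shows that $\xi z_1\neq0$. By Serre duality $\xi z_1z\neq0$ for some $z\in V$. So $z_1z\notin UV$, and $z_1z$ may be taken as the degree two element of the left basis.
\end{proof}

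We define $T$ by keeping only those quadratic relations of $B$ in which every term involves $U$:
\[
T:=k\langle V\rangle/(W),\qquad W:=\ker(U\otimes V+V\otimes U\to B_2).
\]
Thus $T\to B$ is surjective, and bijective in degree one. By Proposition~\ref{prop:normal}(1),
\begin{equation}\label{eq:W}
W\cap(U\otimes V)=kr=W\cap(V\otimes U).
\end{equation}

\begin{proposition}\label{prop:T}
The algebra $T$ is Koszul, and $H_T=H_R/(1-mt)$.
\end{proposition}
\begin{proof}
The nondegenerate bilinear form $r$ on $U^*$ has an isotropic vector. So $U$ has a basis $u_1,\ldots,u_N$ such that $u_1u_1$ does not occur in $r$ and $u_1u_2$ does. Order words of equal length lexicographically, with $z_1>\cdots>z_m>u_1>\cdots>u_N$. By Proposition~\ref{prop:normal}(2) and (\ref{eq:W}), the space $W$ has a basis consisting of $r$ and one element of $z_pu_j+U\otimes V$ for each pair $(p,j)$. The leading words are $u_1u_2$ and the $z_pu_j$. An irreducible word is thus a word in the $u_j$ avoiding $u_1u_2$, followed by an arbitrary word in the $z_p$. The irreducible words in the $u_j$ alone are a basis of $R$.

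The only ambiguities are the words $z_pu_1u_2$. No reduction increases the number of letters $z$. So the difference of two complete reductions of $z_pu_1u_2$ is a combination of irreducible words with at most one letter $z$. This difference vanishes in $B$, where such words are linearly independent by Proposition~\ref{prop:normal}(1). Hence it is zero. By the diamond lemma the irreducible words form a PBW basis of $T$. This gives the Hilbert series, and algebras with a PBW basis are Koszul \cite[Chapter~4]{PP}.
\end{proof}

Put $\Lambda=T^!$ and $\bLa=R^!$, both graded positively. The algebra $\bLa$ is Frobenius with Hilbert series $1+Nt+t^2$, and
\[
H_\Lambda=H_T(-t)^{-1}=(1+Nt+t^2)(1+mt).
\]
In particular $T$ has global dimension three. Let $\Omega=\Lambda^*(-4)$ be the dual bimodule, placed in degrees $1$ to $4$. We call a module \emph{linear of degree $n$} if the $p$th term of its minimal free resolution is generated in degree $n+p$ for every $p$.

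\begin{lemma}\label{lem:Lambda}
The algebra $\bLa$ is the quotient of $\Lambda$ by the ideal $J$ generated by $U^\perp\subset V^*$. There are exact sequences of left $\Lambda$-modules
\begin{gather}
0\to\bLa(-1)^m\to\Lambda\to\bLa\to0,\label{eq:Lambda}\\
0\to\bLa(-2)\to\Omega\to\bLa(-1)^m\to0,\label{eq:Omega}
\end{gather}
and $\Omega$ is linear of degree one.
\end{lemma}
\begin{proof}
In $\Lambda_2=W^*$, the subspaces $U^\perp V^*$ and $V^*U^\perp$ are the annihilators of $W\cap(U\otimes V)$ and $W\cap(V\otimes U)$. By (\ref{eq:W}), both equal $r^\perp$. Hence $J=U^\perp\Lambda=\Lambda U^\perp$ and $\Lambda/J=\bLa$. Also $U^\perp U^\perp=0$ by the definition of $W$, so $J^2=0$. On each side, $J$ is therefore a $\bLa$-module with $m$ generators of degree one. Its Hilbert series is $mtH_{\bLa}$, so it is free. This gives (\ref{eq:Lambda}) and its right-handed version. Dualizing the latter gives (\ref{eq:Omega}), as $\bLa^*\cong\bLa(2)$.

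Lift the generators of $\bLa(-1)^m$ in (\ref{eq:Omega}) to get a map $\mu\colon\Lambda(-1)^m\to\Omega$. It restricts to a map of $\bLa$-modules
\[
\bLa(-2)^{m^2}\cong J(-1)^m\longrightarrow\bLa(-2)
\]
whose image is $J\Omega$, since $J$ kills $\bLa(-2)$. Now $J\Omega\neq0$ because $\Omega$ is faithful. So the restricted map is nonzero on generators, and is a split surjection. Thus $\mu$ is onto, with kernel $\bLa(-2)^{m^2-1}$. By (\ref{eq:Lambda}) and induction, $\bLa$ is linear of degree zero. Hence $\Omega$ is linear of degree one.
\end{proof}

Let $\Gamma=\Lambda\oplus\Omega$ be the trivial extension, in which $\Omega^2=0$. Evaluation of $\Omega$ at $1$ makes $\Gamma$ a Frobenius algebra of index four, and
\begin{equation}\label{eq:HGamma}
H_\Gamma=H_\Lambda(t)+t^4H_\Lambda(t^{-1})=(1+Nt+t^2)(1+2mt+t^2).
\end{equation}

\begin{proposition}\label{prop:Gamma}
The algebra $\Gamma$ is Koszul.
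\end{proposition}
\begin{proof}
Regard $\Lambda$-modules as $\Gamma$-modules through $\Gamma/\Omega=\Lambda$. We claim that $\Tor_q^\Gamma(k,\Lambda)$ is concentrated in degree $q$. This is clear for $q=0$, so assume it for $q\leq n$. Let $Y$ be a linear $\Lambda$-module of degree $j$, with minimal resolution $P_\bullet$. The spectral sequence
\[
\Tor_q^\Gamma(k,P_p)\Longrightarrow\Tor^\Gamma_{p+q}(k,Y)
\]
shows that $\Tor_n^\Gamma(k,Y)$ is concentrated in degree $j+n$. Since $\Tor^\Gamma_{n+1}(k,\Lambda)$ embeds in $\Tor_n^\Gamma(k,\Omega)$, the case $Y=\Omega$ completes the induction. The case $Y=k$ then proves the proposition.
\end{proof}

We can now define $A:=\Gamma^!$. It is Koszul and regular of dimension four. The inclusion $\Lambda\subset\Gamma$ dualizes to a surjection $A\to T$, which in degree one is the projection $V\oplus\Omega_1^*\to V$.

\begin{theorem}\label{thm:space}
The surjections $A\to T\to B$ have properties (1)--(4) of Theorem~\ref{thm:mainStructure}. In particular, $\Ct$ embeds in the noncommutative $\bP^3$ defined by $A$.
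\end{theorem}
\begin{proof}
The Hilbert series follow from Proposition~\ref{prop:T} and (\ref{eq:HGamma}). For (1) and (2), it remains to show that the Koszul complexes are exact.

Let $(b_i)$ be a basis of $V$, with dual basis $(b_i^*)$. For a finite-dimensional graded left $\Lambda$-module $Y$, let $\bK(Y)$ be the complex with terms $Y_n\otimes\cL_n$ and differential $\sum b_i^*\otimes b_i$. It depends exactly on $Y$. If $Y$ is a shift of $\bLa$, then $U^\perp$ acts as zero and $\bK(Y)$ is one of the exact sequences (\ref{eq:euler}). By (\ref{eq:Lambda}) and (\ref{eq:Omega}), $\bK(Y)$ is exact whenever $Y$ is a shift of $\Lambda$ or of $\Lambda^*$.

The Koszul complexes over $T$ are the $\bK(Y)$ with $Y$ a shift of $\Lambda^*$. Since $\Omega_1^*\subset A_1$ acts as zero on $\uL$, those over $A$ are the $\bK(Y)$ with $Y$ a shift of the $\Lambda$-module $\Gamma^*=\Lambda^*\oplus\Lambda(4)$. This proves (1) and (2).

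We prove (4) for left modules. By Lemma~\ref{lem:tor}, the kernel of $T\to B$ is free. Its generators are counted by
\[
1-H_B/H_T=(m^2-1)t^2+mt^3.
\]
The same lemma shows that $\Tor_p^A(k,B)=0$ for $p>2$, and that
\[
\Tor_2^A(k,B)_j\cong\ker\bigl({}^1(\cL_0,\cL_{j-4})\to A_1^*\otimes{}^1(\cL_0,\cL_{j-3})\bigr).
\]
By Serre duality this space is dual to $(B/BV)_{4-j}$, so $\Tor_2^A(k,B)=k(-4)$. The Hilbert series of $\Tor_1^A(k,B)$ is then
\[
1+t^4-H_B/H_A=mt+(2m^2-2)t^2+mt^3.
\]
For right modules, the complexes computing $\Tor^T(B,k)$ and $\Tor^A(B,k)$ are obtained by applying $(-,\cL_0)$ to the exact complexes $\bK(Y)$, with $Y$ a shift of $\Lambda$ or $\Gamma$ respectively. The same argument then applies.
\end{proof}

Together with Theorem~\ref{thm:necessary}, this proves Theorem~\ref{thm:main}.

\section{Relation to elliptic helices of period 3}

In this section, we decide which curves lie in a plane. We use the following theorem of Bondal-Polishchuk, in the form given in \cite[Theorem~5.4 and Proposition~5.6]{CN1}. A sequence $\uL$ of stable objects of $\Ct$ with strictly increasing angles is an \emph{elliptic helix of period 3} if, for every $i$, the following holds: the evaluation map $(\cL_{i+1},\cL_{i+2})\otimes\cL_{i+1}\to\cL_{i+2}$ is onto, its kernel $\cK$ satisfies ${}^1(\cL_i,\cK)=0$, and $(\cL_i,\cK)\otimes\cL_i\to\cK$ is onto with kernel $\cL_{i-1}$. For such a helix, the quadratic part of $\End(\uL)$ is regular of dimension three, it maps onto $\End(\uL)$, and its Koszul complexes on $\uL$ are exact.

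Let $\widetilde{\SL}_2(\bZ)$ be the group of lifts of elements of $\SL_2(\bZ)$ to the universal cover $\bR$ of the circle of rays. We parametrize this cover by the angle from $e$. A matrix $g$ with positive eigenvalues has a unique lift $\tilde g$ with a fixed point. If $\rk_\theta v>0$, the fixed points of $\tilde t_v$ are $\phi(v)+\pi\bZ$. Since $\langle w,t_vw\rangle=\langle v,w\rangle^2$, every other point is moved forward within the interval between two consecutive fixed points. Let $z$ denote translation by $2\pi$.

\begin{proposition}\label{prop:three}
Suppose $G$ is a product $t_{v_0}t_{v_1}t_{v_2}$ of transvections and $Ge=\rho e$ with $\rho>1$. Then $\tilde t_{v_0}\tilde t_{v_1}\tilde t_{v_2}=z\tilde G$, and $\Ct$ contains an ample elliptic helix of period 3.
\end{proposition}
\begin{proof}
Changing signs, we may assume $\rk_\theta v_i>0$. Define $v_i$ for all $i$ by $v_{i-3}=Gv_i$, and write $t_i=t_{v_i}$. Since $v_{-1}=t_0t_1v_2$, we have $t_{-1}t_0t_1=G$. Repeating this and conjugating by $G$ gives $G=t_it_{i+1}t_{i+2}$ for all $i$.

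Put $x=\tilde t_{i+2}(0)$ and $y=\tilde t_{i+1}(x)$. Then $0<x<\phi_{i+2}$. The point $\tilde t_i(y)$ lies in $2\pi\bZ$ and in $(0,3\pi)$, so it is $2\pi$. This proves the first assertion, and also shows that $y>\phi_i+\pi$. The points $x<\pi<y$ lie between the same two consecutive fixed points of $\tilde t_{i+1}$, so
\[
\phi_{i+1}<x<\phi_{i+2},\qquad\phi_i+\pi<y<\phi_{i+1}+\pi.
\]
Thus the $\phi_i$ increase strictly, and
\begin{equation}\label{eq:negative}
\rk_\theta(t_{i+1}w)<0\quad\text{whenever }\phi_{i+2}\leq\phi(w)<\pi.
\end{equation}

Choose stable $\cL_0,\cL_1,\cL_2\in\Ct$ with classes $v_0,v_1,v_2$. Put $\Psi=\bT_{\cL_0}\bT_{\cL_1}\bT_{\cL_2}[-2]$, and extend the sequence by $\cL_{i-3}=\Psi\cL_i$. By (F2), the argument used for $G$ gives
\[
\bT_{\cL_i}\bT_{\cL_{i+1}}\cL_{i+2}\cong\cL_{i-1}[2]\quad\text{for all }i.
\]
Suppose $\cL_i,\cL_{i+1},\cL_{i+2}\in\Ct$. By (\ref{eq:negative}) and Lemma~\ref{lem:mutate}, the first evaluation map is onto, with stable kernel $\cK=\bT_{\cL_{i+1}}\cL_{i+2}[-1]$. We have $t_iv(\cK)=-v_{i-1}$, and hence $\langle v_i,v(\cK)\rangle=\langle v_{i-1},v_i\rangle>0$. So ${}^1(\cL_i,\cK)=0$, and Lemma~\ref{lem:mutate} shows that the second evaluation map is onto with kernel $\cL_{i-1}$. Taking $i=0$ gives $\Psi\cL_2\in\Ct$, so $\Psi$ preserves $\Ct$ by (F4). The argument therefore applies to every $i$, and $\uL$ is an elliptic helix of period 3.

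Write $v_i=\alpha_ie+\beta_ie'$ as in Lemma~\ref{lem:ample}. From $\langle v_i,v_{i+3}\rangle=\alpha_i\beta_i(\rho-\rho^{-1})>0$ we get $\alpha_i>0$, that is, $\phi_i<\phi(e')$. Now (\ref{eq:negative}) gives $1-\alpha_1\beta_1=\rk_\theta(t_1e')<0$. So $\uL$ is ample.
\end{proof}

\begin{theorem}\label{thm:plane}
The following are equivalent.
\begin{enumerate}
\item $\Ct$ embeds in a noncommutative $\bP^2$.
\item Some product $G$ of three transvections satisfies $Ge=\rho e$ with $\rho>1$.
\item $\Ct$ contains an ample elliptic helix of period 3.
\end{enumerate}
\end{theorem}
\begin{proof}
We have seen that (2) implies (3) and that (3) implies (1). Suppose now that $A\to\End(\uL)$ is an embedding with $\ell=3$. Put $h(i,j)=\dim A(i,j)$, $a_i=h(i,i+1)$ and $M_i=\langle v_i,v_{i+1}\rangle$. The $a_i$ are positive and 3-periodic. Since the helix is not assumed complete, the main task is to show that $M_i=a_i$.

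\emph{Step 1: proportionality.} The Koszul complexes show that the $v_i$ satisfy
\begin{equation}\label{eq:rec}
x_i-a_ix_{i+1}+a_{i+2}x_{i+2}-x_{i+3}=0.
\end{equation}
Let $e'$ be the second eigenvector of the matrix in Theorem~\ref{thm:necessary}, with $\langle e,e'\rangle=1$, and write $v_i=\alpha_ie+\beta_ie'$. Then $\beta_i>0$, and $\alpha_i>0$ because the angles tend to zero.

Let $\Sigma$ be the operator $(x_i)\mapsto(x_{i+3})$ on the three-dimensional space of real solutions of (\ref{eq:rec}). The sequences $(\alpha_i)$, $(\beta_i)$ and $(a_{i+1})$ are solutions. They are eigenvectors of a power of $\Sigma$ with distinct eigenvalues, hence eigenvectors of $\Sigma$. So for some $\rho>1$,
\[
\alpha_{i+3}=\rho^{-1}\alpha_i,\qquad\beta_{i+3}=\rho\beta_i.
\]
In particular $M_{i+3}=M_i$. Let $\delta=\gcd(a_0,a_1,a_2)$. In the coordinates $x_0,x_1,x_2$, the matrix of $\Sigma$ is integral and congruent to the identity modulo $\delta$. Taking traces, $\rho+\rho^{-1}-2$ is a positive multiple of $\delta$, so
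\begin{equation}\label{eq:rho}
\rho-1>\delta.
\end{equation}
Pairing (\ref{eq:rec}) for the $v_i$ with $v_{i+1}$ and with $v_{i+2}$ gives
\[
\langle v_{i+1},v_{i+3}\rangle=a_{i+2}M_{i+1}-M_i,\qquad\langle v_i,v_{i+2}\rangle=a_iM_{i+1}-M_{i+2}.
\]
Replacing $i$ by $i+1$ in the second formula and comparing, we find $a_{i+2}M_{i+1}=a_{i+1}M_{i+2}$. Thus $M_i=\kappa a_i$ for a constant $\kappa$, and $\kappa\delta\in\bZ$. We have $\kappa>0$, since the angles are nondecreasing and not constant.

\emph{Step 2: an inequality.} We claim that for $j>i$,
\[
\langle v_i,v_j\rangle=\kappa\bigl(h(i,j)-h(i+3,j)\bigr).
\]
Give both sides the value zero at $j=i$. As sequences indexed by $j\geq i$, both satisfy (\ref{eq:rec}), the right side because $A$ is Koszul. Both begin with $0,\ \kappa a_i,\ \kappa(a_ia_{i+1}-a_{i+2})$, which proves the claim. Summing over $i,i+3,i+6,\ldots$ and using $\langle v_i,v_j\rangle=\alpha_i\beta_j-\beta_i\alpha_j$, we obtain
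\begin{equation}\label{eq:limit}
\lim_{j\to\infty}\frac{h(i,j)}{\beta_j}=\frac{\alpha_i}{\kappa(1-\rho^{-1})}.
\end{equation}

Let $\epsilon_i$ be the dimension of the kernel of $A(i,i+1)\to(\cL_i,\cL_{i+1})$. The left module $\bigoplus_j(\cL_i,\cL_j)$ is zero in degrees below $i$ and equals $k$ in degree $i$. By Lemma~\ref{lem:tor}, its first syzygy is free, and this syzygy vanishes in degrees at most $i$. So a basis of the kernel above generates a free submodule of $\bigoplus_jA(i,j)$, which acts as zero on $\cL_i$. Surjectivity in large degrees now gives
\[
\langle v_i,v_j\rangle\leq h(i,j)-\epsilon_ih(i+1,j)\quad\text{for }j\gg0.
\]
Dividing by $\beta_j$ and using (\ref{eq:limit}), we get
\begin{equation}\label{eq:key}
(\kappa-1)(\alpha_i-\alpha_{i+3})+\epsilon_i\alpha_{i+1}\leq\alpha_{i+3}.
\end{equation}

\emph{Step 3: $\kappa=1$.} If $\kappa>1$, then $\kappa-1\geq1/\delta$. So (\ref{eq:key}) gives $\rho-1\leq\delta$, contradicting (\ref{eq:rho}). Suppose $\kappa<1$. We have $\epsilon_i\geq a_i-M_i=(1-\kappa)a_i$ and, by (\ref{eq:rec}), $\alpha_i-\alpha_{i+3}=a_i\alpha_{i+1}-a_{i+2}\alpha_{i+2}$. Substituting in (\ref{eq:key}) yields
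\[
(1-\kappa)a_{i+2}\,\alpha_{i+2}\leq\alpha_{i+3}.
\]
As $(1-\kappa)a_{i+2}$ is a positive integer, the $\alpha_i$ are nondecreasing. This contradicts $\alpha_{i+3}=\rho^{-1}\alpha_i$.

Hence $M_i=a_i$, and (\ref{eq:rec}) says that $t_{v_{i+1}}t_{v_{i+2}}v_{i+3}=v_i$. It follows that $G=t_{v_i}t_{v_{i+1}}t_{v_{i+2}}$ is independent of $i$ and sends every $v_{i+3}$ to $v_i$. Therefore $Ge=\rho e$, which is (2).
\end{proof}

\begin{corollary}\label{cor:psi}
If $\Ct$ embeds in a noncommutative $\bP^2$, then $\psi(\theta)\in\{-1,-3,-9\}$.
\end{corollary}
\begin{proof}
The group $\widetilde{\SL}_2(\bZ)$ is the braid group on the generators $\sigma_1=\tilde t_{(0,1)}$ and $\sigma_2=\tilde t_{(1,0)}$, and $z=(\sigma_1\sigma_2)^6$ (see \cite[Section~10]{Mi}). Let $\nu$ be the exponent sum homomorphism to $\bZ$. Every $\tilde t_v$ is conjugate to $\sigma_1$. For $G$ as in Theorem~\ref{thm:plane}(2), Proposition~\ref{prop:three} therefore gives
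\[
\nu(\tilde G)=3-12=-9.
\]

The matrices $P=t_{(0,1)}$ and $Q=t_{(1,0)}^{-1}$ act on slopes by $\mu\mapsto\mu+1$ and $\mu^{-1}\mapsto\mu^{-1}+1$. Deleting an even number of initial terms of the continued fraction moves $\theta$ by an element of $\SL_2(\bZ)$ and does not change $\psi$. So we may assume that $\theta=[\overline{c_0;\ldots,c_{p-1}}]$, where $p$ is the least even period. By the classical theory of continued fractions, the elements of $\SL_2(\bZ)$ which multiply $e$ by a number greater than one are the positive powers of
\[
\gamma=P^{c_0}Q^{c_1}\cdots P^{c_{p-2}}Q^{c_{p-1}}.
\]
Both $\sigma_1$ and $\sigma_2^{-1}$ map a lift of the closed first quadrant into itself. So the corresponding word in $\sigma_1$ and $\sigma_2^{-1}$ has a fixed point, and equals $\tilde\gamma$. Hence $\nu(\tilde\gamma)=\psi(\theta)$. Writing $G=\gamma^n$ with $n>0$, we conclude that $n\psi(\theta)=-9$.
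\end{proof}

\begin{example}
For $d=5$, the number (\ref{eq:CN}) is $\frac52(1-\sqrt3)=[-2;5,\overline{1,7,1,4}]$, and $\psi=-9$. On the other hand, $\psi(\theta)=0$ whenever the least period of $\theta$ is odd, as it is for $\sqrt2$ and the golden ratio.

If $\theta>1$ is a quadratic unit of norm one and trace $N$, then $\theta=[N-1;\overline{1,N-2}]$ and $\psi(\theta)=N-3\geq0$. Every real quadratic field thus contains infinitely many $\theta$, pairwise inequivalent under $\SL_2(\bZ)$, such that $\Ct$ embeds in a noncommutative $\bP^3$ but in no noncommutative plane.
\end{example}

\begin{thebibliography}{HLW}

\bibitem[ATV]{ATV} M.~Artin, J.~Tate and M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem[At]{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957), 414--452.

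\bibitem[BP]{BP} A.~Bondal and A.~Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. \textbf{42} (1994), 219--260.

\bibitem[CN1]{CN1} D.~Chan and A.~Nyman, \emph{Noncommutative linear systems and noncommutative elliptic curves}, arXiv:2211.12465.

\bibitem[CN2]{CN2} D.~Chan and A.~Nyman, \emph{Two-periodic elliptic helices: classification and geometry}, arXiv:2511.09825.

\bibitem[CN3]{CN3} D.~Chan and A.~Nyman, \emph{Three-periodic helices on elliptic curves and their associated regular algebras}, arXiv:2604.21900.

\bibitem[Ge]{Ge} V.~G\'elinas, \emph{Contributions to the stable derived categories of Gorenstein rings}, arXiv:2610.32074.

\bibitem[GI]{GI} J.~Grant and O.~Iyama, \emph{Higher preprojective algebras, Koszul algebras, and superpotentials}, arXiv:1902.07878.

\bibitem[HLW]{HLW} Y.~Han, X.~Liu and K.~Wang, \emph{Exact Hochschild extensions and deformed Calabi-Yau completions}, arXiv:1909.02200.

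\bibitem[LS]{LS} H.~W.~Lenstra and J.~O.~Shallit, \emph{Continued fractions and linear recurrences}, Math. Comp. \textbf{61} (1993), 351--354.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem[P1]{P1} A.~Polishchuk, \emph{Noncommutative two-tori with real multiplication as noncommutative projective varieties}, J. Geom. Phys. \textbf{50} (2004), 162--187. Section numbers refer to arXiv:math/0212306.

\bibitem[P2]{P2} A.~Polishchuk, \emph{Noncommutative Proj and coherent algebras}, Math. Res. Lett. \textbf{12} (2005), 63--74.

\bibitem[PP]{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

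\bibitem[Sm]{Sm} S.~P.~Smith, \emph{Some finite-dimensional algebras related to elliptic curves}, CMS Conf. Proc. 19, Amer. Math. Soc., 1996, 315--348.

\bibitem[Zh]{Zh} J.~J.~Zhang, \emph{Non-Noetherian regular rings of dimension 2}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1645--1653.

\end{thebibliography}

\end{document}
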